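\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=22cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\title[Partially segregated harmonic maps: a short proof]{Optimal regularity and free boundary of partially segregated harmonic maps: a short proof}
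\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soave and Terracini proved that triplets minimizing the Dirichlet energy under the constraint $u_1u_2u_3\equiv0$ are locally of class $C^{0,3/4}$, that this exponent is sharp, and that their free boundary is smooth outside a set of dimension at most $N-2$. We give a short and self-contained proof of this theorem, with no penalization and no Alt--Caffarelli--Friedman formula. One explicit competitor shows that the distance of a minimizer from any point of the target is comparable to a subharmonic function, which yields continuity and compactness. The subharmonicity of $|\nabla\mf u|$ away from the zeros of $\mf u$ reduces the computation of the exponent to the plane. Sharpness follows from a calibration.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the regularity theorem of Soave and Terracini \cite{ST2} for the problem
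\begin{equation}\label{pb}
\min\left\{\sum_{i=1}^3\int_\Omega|\nabla u_i|^2\,dx\ \left|\ \begin{array}{l}\mf u-\bs\psi\in H^1_0(\Omega,\R^3)\\ u_1u_2u_3=0\ \text{a.e. in }\Omega\end{array}\right.\right\}.
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded regular domain, and $\bs\psi$ is a Lipschitz map from $\overline\Omega$ into
\[
X:=\{y\in[0,\infty)^3:\ y_1y_2y_3=0\}.
\]
For a continuous map $\mf v:\Omega\to X$, let $\Gamma^m_{\mf v}$ be the set where exactly $m$ components vanish. We abbreviate $Z_{\mf v}:=\Gamma^3_{\mf v}=\{\mf v=0\}$. Following \cite{ST2}, the \emph{nodal set} and the \emph{free boundary} of $\mf v$ are
\[
\Gamma_{\mf v}:=\Gamma_{\mf v}^2\cup Z_{\mf v},\qquad \Gamma'_{\mf v}:=\Omega\cap\bigcup_{i=1}^3\pa\{v_i>0\}.
\]
The result is the following, with closures taken in $\Omega$.

\begin{theorem}[{\cite[Theorem 1.1]{ST2}}]\label{thm: main}
Every minimizer $\mf v$ of \eqref{pb} has the following properties.
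\begin{enumerate}[(i)]
\item $\mf v\in C^{0,3/4}_{\loc}(\Omega)$. The exponent is optimal: there is an instance of \eqref{pb} with a minimizer which belongs to $C^{0,3/4+\eps}_{\loc}(\Omega)$ for no $\eps>0$.
\item Suppose that $\Gamma_{\mf v}\ne\Omega$. Then $\Gamma_{\mf v}=\Gamma'_{\mf v}$, and $\{v_i=0\}=\overline{\mathrm{int}\{v_i=0\}}$ for $i=1,2,3$. Moreover $\dim_{\cH}\Gamma_{\mf v}\le N-1$, and $\Gamma_{\mf v}=\mathcal R_{\mf v}\cup\Sigma_{\mf v}$, where
\begin{itemize}
\item[($a$)] $\mathcal R_{\mf v}\subset\Gamma^2_{\mf v}$ is a union of smooth hypersurfaces;
\item[($b$)] $\dim_{\cH}\Sigma_{\mf v}\le N-2$, and $\Sigma_{\mf v}$ is locally finite if $N=2$.
\end{itemize}
\end{enumerate}
\end{theorem}

\subsection{Main results in full generality}

The proof is local, so from now on $\Omega$ is any domain of $\R^N$. We write $J(\mf u,A):=\int_A|\nabla\mf u|^2\,dx$.

\begin{definition}
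The class $\cM(\Omega)$ of \emph{local minimizers} consists of the maps $\mf v\in H^1_{\loc}(\Omega,X)$ such that $J(\mf v,K)\le J(\mf w,K)$ whenever $K\subset\Omega$ is compact, $\mf w\in H^1_{\loc}(\Omega,X)$, and $\mf w=\mf v$ outside $K$.
\end{definition}

Every minimizer $\mf v$ of \eqref{pb} lies in $\cM(\Omega)$. Indeed, $(v_1^+,v_2^+,v_3^+)$ is admissible, so the functions $v_i^-\in H^1_0(\Omega)$ have zero energy and vanish. Theorem \ref{thm: main} is therefore contained in the next three statements.

\begin{theorem}\label{thm: nodal}
Every $\mf v\in\cM(\Omega)$ is continuous and satisfies Theorem \ref{thm: main}-(ii).
\end{theorem}

\begin{theorem}\label{thm: holder}
If $\mf v\in\cM(\Omega)$, then $|\mf v|^{1/3}\mf v$ is locally Lipschitz, and $\mf v\in C^{0,3/4}_{\loc}(\Omega)$.
\end{theorem}

The example is the planar one of \cite{ST2}. Let $f$ be the $2\pi$-periodic function equal to $\sin(3\theta/4)$ on $[0,4\pi/3]$ and to $0$ on $[4\pi/3,2\pi]$. In polar coordinates, set
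\[
\mf f(\theta):=\Big(f(\theta),\,f\big(\theta-\tfrac{2\pi}3\big),\,f\big(\theta-\tfrac{4\pi}3\big)\Big),\qquad \bs\psi:=r\,\mf f(\theta),\qquad \tilde{\mf v}:=r^{3/4}\,\mf f(\theta).
\]

\begin{theorem}\label{thm: example}
The map $\tilde{\mf v}$ minimizes \eqref{pb} in the disc $B_1\subset\R^2$ with the Lipschitz datum $\bs\psi$. It is not H\"older continuous at $0$ with any exponent larger than $3/4$.
\end{theorem}

The uniform estimates for penalized systems also obtained in \cite{ST2} are not part of Theorem \ref{thm: main}, and we do not treat them.

\subsection{Comparison with earlier work}

The original proof occupies two papers. In \cite{ST1}, minimizers are obtained as limits of penalized problems. These are shown to satisfy uniform H\"older bounds with a small exponent, by means of an Alt--Caffarelli--Friedman formula, Liouville theorems and a blow-up scheme. In \cite{ST2}, a Mayer--Vietoris argument gives sharper Liouville theorems, and the scheme is run again. Theorem \ref{thm: example} is then derived from a study of the loops of the planar free boundary, an expansion at a triple point, and a gluing construction on a fourfold cover.

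Giaretto and Soave \cite{GS} recently extended the free boundary theorem to $k$ components with vanishing product. They work with local minimizers, point out that $X$ is a cone of angle $3\pi/2$, and use a Lipschitz retraction to pass minimality to limits, as we do. Their compactness still rests on H\"older bounds for penalized problems, taken from \cite{Gia}. Minimizing maps into round cones were studied much earlier by Lin \cite{Lin} in the theory of liquid crystals; see also \cite{AHL}. Lin obtained H\"older continuity, and bounded the dimension of the zero set by combining Almgren's frequency \cite{Alm} with Federer's reduction \cite{Fed}.

We keep these two classical tools, and prove what we need of them. From \cite{ST2} we also take the form of Lemma \ref{lem: harm}, the blow-up at a second zero, the count of arcs which produces the number $3/4$, and the argument excluding accumulation of singular points in the plane. No result of the papers above is assumed. The simplification comes from three steps.

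\begin{enumerate}[(1)]
\item \emph{Continuity and compactness.} The functions $v_j+v_k-v_i$ are subharmonic, and $X$ has a circle of intrinsic rotations. Together these facts make $|\mf v-z|$ comparable to a subharmonic function for every $z\in X$. This replaces the whole penalization theory. Inequalities of the same form are known for full segregation \cite{CTV}. Here they reflect the convexity of Busemann functions in nonnegative curvature \cite{CG}. The idea of deducing continuity from subharmonic functions of the solution is classical, see for instance \cite{Caf}.
\item \emph{The exponent.} Since $|\nabla\mf v|$ is subharmonic where $\mf v\neq0$, a homogeneous minimizer with an isolated zero in dimension at least three has degree at least one. This Bochner-type remark replaces the topological argument. The same subharmonicity gives the endpoint estimate directly, with no Liouville theorem.
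\item \emph{Optimality.} A sum of three Jacobians calibrates $\tilde{\mf v}$. This is the classical reason why holomorphic maps minimize energy \cite{Lic}, and it needs no information on free boundaries.
\end{enumerate}

\subsection*{Structure of the paper}
Section \ref{sec: alm} contains the monotonicity formula, and Section \ref{sec: cont} the proof of continuity and compactness. Homogeneous minimizers are studied in Section \ref{sec: bu}. Theorems \ref{thm: nodal}, \ref{thm: holder} and \ref{thm: example} are proved in Sections \ref{sec: fb}, \ref{sec: holder} and \ref{sec: opt}, respectively.

Whenever $i,j,k$ appear together, $\{i,j,k\}=\{1,2,3\}$. We write $S_r(x_0)=\pa B_r(x_0)$ and $t^\pm=\max\{\pm t,0\}$. We use freely the fact that two Sobolev functions have the same gradient almost everywhere on the set where they agree.

\section{An Almgren-type monotonicity formula}\label{sec: alm}

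For $\mf v\in\cM(\Omega)$ and $0<r<\dist(x_0,\pa\Omega)$, let
\[
E(\mf v,x_0,r):=r^{2-N}\int_{B_r(x_0)}|\nabla\mf v|^2\,dx,\qquad H(\mf v,x_0,r):=r^{1-N}\int_{S_r(x_0)}|\mf v|^2\,d\sigma,\qquad \cN:=\frac EH.
\]
We omit the arguments which are clear from the context. The following standard result does not require $\mf v$ to be continuous.

\begin{proposition}\label{prop: alm}
Let $\mf v\in\cM(\Omega)$ and $0<r<R<\dist(x_0,\pa\Omega)$. Then $|\mf v|^2$ is subharmonic, $H$ is nondecreasing, and
\begin{equation}\label{log}
2\log(R/r)\,E(r)\le H(R).
\end{equation}
If $\mf v\not\equiv0$, then $H>0$, the frequency $\cN$ is nondecreasing, and
\begin{equation}\label{doubling}
(R/r)^{2\cN(r)}\le\frac{H(R)}{H(r)}\le(R/r)^{2\cN(R)}.
\end{equation}
If moreover $\cN\equiv\alpha$, then $\mf v$ is $\alpha$-homogeneous about $x_0$.
\end{proposition}

\begin{proof}
Let $x_0=0$ and $\varphi\in C_c^\infty(\Omega)$. For small $|t|$, the maps $(1+t\varphi)\mf v$ and $\mf v(x+t\varphi(x)x)$ are competitors for $\mf v$. The first variation gives $\Delta|\mf v|^2=2|\nabla\mf v|^2$. Letting $\varphi$ be radial and tend to $\chi_{B_r}$, the two variations give, for a.e.\ $r$,
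\[
\int_{B_r}|\nabla\mf v|^2=\int_{S_r}\mf v\cdot\pa_\nu\mf v,\qquad
r\int_{S_r}|\nabla\mf v|^2=(N-2)\int_{B_r}|\nabla\mf v|^2+2r\int_{S_r}|\pa_\nu\mf v|^2.
\]
Hence the locally absolutely continuous functions $H$ and $E$ satisfy
\[
H'=2r^{1-N}\int_{S_r}\mf v\cdot\pa_\nu\mf v=\frac{2E}r,\qquad E'=2r^{2-N}\int_{S_r}|\pa_\nu\mf v|^2\ge0.
\]
Integrating the first identity gives \eqref{log}. The Cauchy--Schwarz inequality gives $E'H\ge EH'$. So, where $H>0$, we have $\cN'\ge0$ and $(\log H)'=2\cN/r$, whence \eqref{doubling}.

If $H(R)>0$, the second inequality in \eqref{doubling} prevents $H$ from reaching $0$ as $r$ decreases in $(0,R)$. Thus, if $H$ vanishes at one radius, then $\mf v=0$ in the largest ball of $\Omega$ centered at $x_0$, and a chain of balls gives $\mf v\equiv0$. Finally, if $\cN\equiv\alpha$, equality in the Cauchy--Schwarz inequality gives $\pa_\nu\mf v=\lambda(r)\mf v$ on a.e.\ sphere, and $r\lambda(r)=\cN(r)=\alpha$.
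\end{proof}

\section{Continuity, compactness and extremality conditions}\label{sec: cont}

We need two maps associated with the target. The first is the retraction
\[
P:\R^3\to X,\qquad P(y):=y-\big(\min_iy_i\big)(1,1,1).
\]
It is piecewise linear and $3$-Lipschitz. The operator $\mf u\mapsto P(\mf u)$ is continuous in $H^1$, because the minimum of two functions is.

The second is a rotation. The set $X\cap\mathbb S^2$ is a closed curve made of three quarter circles. Let $\omega:\R/\frac{3\pi}2\mathbb Z\to X\cap\mathbb S^2$ parametrize it by arclength, and for $\tau\in\R$ define
\[
T_\tau:X\to X,\qquad T_\tau\big(\rho\,\omega(\phi)\big):=\rho\,\omega(\phi+\tau).
\]
The cone $X$ splits into at most six planar sectors, on each of which $T_\tau$ agrees with an orthogonal matrix. Hence $T_\tau\circ P$ is continuous, piecewise linear and $3$-Lipschitz, and $|\nabla T_\tau(\mf u)|=|\nabla\mf u|$ a.e.\ for every $\mf u\in H^1_{\loc}(\Omega,X)$. In particular, $T_\tau$ and its inverse $T_{-\tau}$ are $3$-Lipschitz on $X$ and preserve the class $\cM(\Omega)$.

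\begin{lemma}\label{lem: sub}
Let $\ell_i(y):=y_j+y_k-y_i$. If $\mf v\in\cM(\Omega)$, then $\ell_i(\mf v)$ is subharmonic for every $i$. Hence so is $v_k=\frac12\big(\ell_i(\mf v)+\ell_j(\mf v)\big)$.
\end{lemma}

\begin{proof}
Let $i=1$ and $0\le\varphi\in C_c^\infty(\Omega)$. The map
\[
\mf w:=\Big(v_1+\big(\varphi-\min\{v_2,v_3\}\big)^+,\ (v_2-\varphi)^+,\ (v_3-\varphi)^+\Big)
\]
agrees with $\mf v$ outside $\supp\varphi$. On the set $\{v_3\le v_2\}$ we have $v_1v_3=0$, so there, with $g:=v_1-v_3$,
\[
\mf v=(g^+,\,v_2,\,g^-),\qquad \mf w=\big((g+\varphi)^+,\,(v_2-\varphi)^+,\,(g+\varphi)^-\big).
\]
Therefore, a.e.\ on this set, $\mf w\in X$ and
\[
|\nabla\mf w|^2\le|\nabla(g+\varphi)|^2+|\nabla(v_2-\varphi)|^2=|\nabla\mf v|^2-2\nabla\ell_1(\mf v)\cdot\nabla\varphi+2|\nabla\varphi|^2.
\]
By symmetry, the resulting inequality and the inclusion $\mf w\in X$ also hold on $\{v_2\le v_3\}$. Minimality gives $\int\nabla\ell_1(\mf v)\cdot\nabla\varphi\le\int|\nabla\varphi|^2$. Replace $\varphi$ by $t\varphi$, divide by $t$, and let $t\to0^+$.
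\end{proof}

The next estimate is the key to the proof.

\begin{lemma}\label{lem: key}
If $\mf v\in\cM(\Omega)$, $\overline{B_{2r}(x_0)}\subset\Omega$ and $z\in X$, then
\[
\operatorname*{ess\,sup}_{B_r(x_0)}|\mf v-z|\le\frac{C}{r^N}\int_{B_{2r}(x_0)}|\mf v-z|\,dx,\qquad C=C(N).
\]
\end{lemma}

\begin{proof}
Applying a rotation $T_\tau$ to $\mf v$ and $z$, we may suppose that $z=(a,0,0)$. Let $\bs\xi:=\mf v-z$ and $d:=\max_i\ell_i(\bs\xi)$, which is subharmonic by Lemma \ref{lem: sub}. For every $k$ we have $\xi_k=\frac12(\ell_i(\bs\xi)+\ell_j(\bs\xi))\le d$. Moreover $\xi_2,\xi_3\ge0$, and hence $-\xi_1\le\ell_1(\bs\xi)\le d$. Thus
\[
\max_k|\xi_k|\le d\le3\max_k|\xi_k|,
\]
and the mean value inequality for $d$ gives the claim.
\end{proof}

\begin{proposition}\label{prop: comp}
Every element of $\cM(\Omega)$ is continuous. Every sequence in $\cM(\Omega)$ which is bounded in $L^2_{\loc}$ has a subsequence converging to an element of $\cM(\Omega)$, locally uniformly and strongly in $H^1_{\loc}$.
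\end{proposition}

\begin{proof}
Let $\mf v\in\cM(\Omega)$, and let $\bar{\mf v}$ be its mean on $B_{2r}(x_0)$. Apply Lemma \ref{lem: key} with $z=P(\bar{\mf v})$. Since $|\mf v-z|=|P(\mf v)-P(\bar{\mf v})|\le3|\mf v-\bar{\mf v}|$, the Poincar\'e inequality and \eqref{log} give, for the essential oscillation,
\begin{equation}\label{osc}
\Big(\osc_{B_r(x_0)}\mf v\Big)^2\le C\,E(x_0,2r)\le\frac{C\,H(x_0,R)}{\log(R/2r)},\qquad 2r<R<\dist(x_0,\pa\Omega).
\end{equation}
Hence $\mf v$ is continuous.

Now let $\{\mf v_n\}\subset\cM(\Omega)$ be bounded in $L^2_{\loc}$. It is locally uniformly bounded by Lemma \ref{lem: key} with $z=0$. By \eqref{osc}, it is then equicontinuous and bounded in $H^1_{\loc}$. Along a subsequence, $\mf v_n\to\mf v\in H^1_{\loc}(\Omega,X)$ locally uniformly and weakly in $H^1_{\loc}$. Let $0\le\varphi\in C_c^\infty(\Omega)$ and $\eps_n:=\max_{\supp\varphi}|\mf v_n-\mf v|$. Testing $\Delta v_{i,n}\ge0$ with $\varphi\,(v_{i,n}-v_i+\eps_n)\ge0$, we find
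\[
\int_\Omega\varphi\,\nabla v_{i,n}\cdot\nabla(v_{i,n}-v_i)\,dx\le C\eps_n\to0.
\]
Together with the weak convergence, this gives strong convergence in $H^1_{\loc}$.

Finally, let $\mf w\in H^1_{\loc}(\Omega,X)$ agree with $\mf v$ outside a compact set $K$. Then $\mf w_n:=P(\mf v_n+\mf w-\mf v)$ agrees with $\mf v_n$ outside $K$, and tends to $\mf w$ in $H^1_{\loc}$. Passing to the limit in $J(\mf v_n,K)\le J(\mf w_n,K)$ shows that $\mf v\in\cM(\Omega)$.
\end{proof}

\begin{lemma}\label{lem: harm}
Let $\mf v\in\cM(\Omega)$.
\begin{enumerate}[(i)]
\item If $v_iv_j\equiv0$ in an open set $U$, then $v_k$ and $v_i-v_j$ are harmonic in $U$. This applies in particular to $U=\{v_k>0\}$.
\item $|\nabla\mf v|$ has a continuous and subharmonic representative in $\Omega\setminus Z_{\mf v}$.
\item Suppose that $v_k(x_0)=0$ and that $v_iv_j\equiv0$ in a ball $B\subset\Omega$ centered at $x_0$. Then at least two components vanish identically in $B$. If $\mf v(x_0)=0$, all three do.
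\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h:=v_i-v_j$, so that $v_i=h^+$ and $v_j=h^-$ in $U$. For $\varphi,\eta\in C_c^\infty(U)$, replace $(v_i,v_j,v_k)$ in $U$ by $\big((h+\eta)^+,(h+\eta)^-,|v_k+\varphi|\big)$. This is a competitor, with energy density $|\nabla(h+\eta)|^2+|\nabla(v_k+\varphi)|^2$. Hence $h$ and $v_k$ are harmonic.

(ii) In $\{v_k>0\}$, the function $|\nabla\mf v|$ agrees a.e.\ with the norm of the vector $(\nabla v_k,\nabla h)$, whose entries are harmonic.

(iii) By (i) and the strong maximum principle, $v_k\equiv0$ in $B$. Then $v_jv_k\equiv v_iv_k\equiv0$ in $B$, so $v_i$ and $v_j$ are harmonic there too. Each of them is either positive in $B$ or identically zero, and at least one vanishes at $x_0$.
\end{proof}

\section{Blow-up analysis}\label{sec: bu}

Let $\cM_0$ be the set of maps $\mf w\in\cM(\R^N)$, $\mf w\not\equiv0$, which are homogeneous of positive degree about the origin. For $\mf w\in\cM_0$, the set
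\[
L_{\mf w}:=\{e\in\R^N:\ \mf w(\cdot+e)=\mf w\}\subset Z_{\mf w}
\]
is an additive group invariant under dilations, hence a linear subspace. The goal of this section is the following result.

\begin{proposition}\label{prop: cones}
Every $\mf w\in\cM_0$ has degree at least $3/4$, and $\dim L_{\mf w}\le N-2$.
\end{proposition}

We first construct blow-ups. Given $\mf v\in\cM(\Omega)\setminus\{0\}$, $x_0\in Z_{\mf v}$ and $\rho_n\to0^+$, set
\[
\mf v_n(x):=\frac{\mf v(x_0+\rho_nx)}{H(\mf v,x_0,\rho_n)^{1/2}}.
\]

\begin{lemma}\label{lem: bu}
Along a subsequence, $\mf v_n$ converges locally uniformly to some $\mf w\in\cM_0$ of degree $\alpha:=\cN(\mf v,x_0,0^+)$. If $\mf v\in\cM_0$ has degree $\beta$ and $x_0\notin L_{\mf v}$, then $\alpha\le\beta$ and $\dim L_{\mf w}>\dim L_{\mf v}$.
\end{lemma}

\begin{proof}
We have $H(\mf v_n,0,1)=1$. By \eqref{doubling} and the monotonicity of $H$ and $\cN$, the sequence is bounded in $L^2(B_R)$ for every $R$. Proposition \ref{prop: comp} and a diagonal argument give a limit $\mf w\in\cM(\R^N)$ with $\mf w(0)=0$, $H(\mf w,0,1)=1$, and
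\[
\cN(\mf w,0,R)=\lim_n\cN(\mf v,x_0,\rho_nR)=\alpha\qquad\text{for every }R>0.
\]
So $\mf w$ is $\alpha$-homogeneous, and $\alpha>0$ because $\mf w$ is not constant.

Now let $\mf v\in\cM_0$ have degree $\beta$. For $R>1$, \eqref{doubling} gives $cR^{2\alpha}\le H(\mf v,x_0,R)\le CR^{2\beta}$ with $c>0$, so $\alpha\le\beta$. Clearly $L_{\mf v}\subset L_{\mf w}$. For $t\in\R$ and large $n$, the homogeneity of $\mf v$ gives
\[
\mf v_n\big(x+tx_0+t\rho_nx\big)=(1+t\rho_n)^\beta\,\mf v_n(x).
\]
In the limit, $\mf w(x+tx_0)=\mf w(x)$. Hence $x_0\in L_{\mf w}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: cones}]
Since $\mf w(0)=0$ and $\mf w\not\equiv0$, Lemma \ref{lem: harm}-(iii) shows that
\begin{equation}\label{faces}
w_iw_j\not\equiv0\qquad\text{for all }i\ne j.
\end{equation}
If $\dim L_{\mf w}\ge N-1$, then $\mf w$ takes values in two rays of $X$. On each ray at most one of the three products $y_iy_j$ is nonzero, which contradicts \eqref{faces}. Thus $\dim L_{\mf w}\le N-2$.

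We turn to the degree $\alpha$. If $\mf w$ has a zero outside $L_{\mf w}$, replace $\mf w$ by a blow-up at that point. By Lemma \ref{lem: bu}, this increases $\dim L_{\mf w}$ and does not increase $\alpha$. After finitely many steps we have $Z_{\mf w}=L_{\mf w}$. We may then regard $\mf w$ as a function on $L_{\mf w}^\perp\simeq\R^q$, with $q\ge2$, which vanishes only at the origin.

\smallskip
\emph{Case 1) $q\ge3$.} The mean of $|\nabla\mf w|$ on the sphere of radius $r$ in $\R^q$ equals $cr^{\alpha-1}$, with $c>0$. By Lemma \ref{lem: harm}-(ii), this radial function is subharmonic in $\R^q\setminus\{0\}$. Hence
\[
(\alpha-1)(\alpha+q-3)\ge0,
\]
and $\alpha\ge1$.

\smallskip
\emph{Case 2) $q=2$.} Write $w_i=r^\alpha g_i(\theta)$. By \eqref{faces} we have $g_i\not\equiv0$, and by Lemma \ref{lem: harm}-(i) we have $g_i''+\alpha^2g_i=0$ where $g_i>0$. If $\theta_i$ is a maximum point of $g_i$, it follows that $g_i(\theta)=g_i(\theta_i)\cos(\alpha(\theta-\theta_i))$ for $|\theta-\theta_i|\le\pi/(2\alpha)$. Since $g_i$ is $2\pi$-periodic, $\pi/\alpha\le2\pi$, and $g_i$ is positive on an arc of the circle of length $\pi/\alpha$. No point lies in all three arcs. Hence $3\pi/\alpha\le4\pi$, that is, $\alpha\ge3/4$.
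\end{proof}

\section{Free boundary regularity}\label{sec: fb}

We begin with the triple points, using Federer's argument. Recall three standard facts on the Hausdorff content $\cH^s_\infty$, for $s>0$ (see \cite[Chapter 11]{Giu}). It has the same null sets as $\cH^s$. It can be computed with open covers. For every $A\subset\R^N$,
\begin{equation}\label{density}
\limsup_{\rho\to0^+}\rho^{-s}\,\cH^s_\infty\big(A\cap B_\rho(x)\big)>0\qquad\text{for $\cH^s$-a.e.\ }x\in A.
\end{equation}

\begin{proposition}\label{prop: dim}
If $\mf v\in\cM(\Omega)$ and $\mf v\not\equiv0$, then $\dim_{\cH}Z_{\mf v}\le N-2$.
\end{proposition}

\begin{proof}
Suppose that $\cH^s(Z_{\mf v})>0$ for some $s>N-2$. By \eqref{density}, there is a blow-up sequence $\mf v_n\to\mf w$ at a point of $Z_{\mf v}$ with $\cH^s_\infty(Z_{\mf v_n}\cap\overline{B_1})\ge c>0$. By uniform convergence, every open set containing $Z_{\mf w}\cap\overline{B_1}$ contains $Z_{\mf v_n}\cap\overline{B_1}$ for large $n$. Hence $\cH^s(Z_{\mf w})>0$.

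Among all $\mf w\in\cM_0$ with $\cH^s(Z_{\mf w})>0$, choose one with $\dim L_{\mf w}$ maximal. Since $\cH^s(L_{\mf w})=0$ by Proposition \ref{prop: cones}, we can repeat the construction for $\mf w$ at a point of $Z_{\mf w}\setminus L_{\mf w}$. By Lemma \ref{lem: bu}, the new blow-up contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nodal}]
Continuity was proved in Proposition \ref{prop: comp}. Suppose that $\Gamma_{\mf v}\ne\Omega$, so that $\mf v\not\equiv0$.

\smallskip
\emph{Step 1) No two components vanish identically on the same ball.}
The open set $\Omega\setminus Z_{\mf v}$ is connected. Indeed, by Proposition \ref{prop: dim} every projection of $Z_{\mf v}$ onto a hyperplane is $\cH^{N-1}$-null. So, given two points of $B\setminus Z_{\mf v}$, with $B\subset\Omega$ a ball, there are arbitrarily small translates of the segment between them which miss $Z_{\mf v}$. A chain of balls gives the claim.

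Let $A:=\mathrm{int}\{v_i=v_j=0\}\setminus Z_{\mf v}$, an open set. If $x\in\overline A\setminus Z_{\mf v}$, then $v_k>0$ in a ball around $x$. In this ball $v_iv_j\equiv0$, and $v_i-v_j$ is harmonic and vanishes on an open subset. Hence $x\in A$. Thus $A$ is either empty or equal to $\Omega\setminus Z_{\mf v}$, and the second case would give $\Gamma_{\mf v}=\Omega$. As $Z_{\mf v}$ has empty interior, the step is proved.

\smallskip
\emph{Step 2) The zero sets.}
By Step 1 and Lemma \ref{lem: harm}-(iii), every zero of $v_k$ lies in the closure of $\{v_iv_j>0\}$. This open set is contained in $\{v_k=0\}$, so
\[
\{v_k=0\}=\overline{\{v_iv_j>0\}}=\overline{\mathrm{int}\{v_k=0\}}.
\]
In particular, if $v_k(x)=v_i(x)=0$, then $x\in\pa\{v_i>0\}$. Thus $\Gamma_{\mf v}\subset\Gamma'_{\mf v}$. Conversely, near a point outside $\Gamma_{\mf v}$ two components are positive and the third vanishes identically, so the point is not in $\Gamma'_{\mf v}$.

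\smallskip
\emph{Step 3) The regular and singular parts.}
In $\{v_k>0\}$, the set $\Gamma_{\mf v}$ is the zero set of the harmonic function $h:=v_i-v_j$. Let $\mathcal R_{\mf v}$ consist of the points of $\Gamma^2_{\mf v}$ where the corresponding $\nabla h$ is nonzero, and let $\Sigma_{\mf v}:=\Gamma_{\mf v}\setminus\mathcal R_{\mf v}$. Near each point of $\mathcal R_{\mf v}$, the set $\Gamma_{\mf v}$ is an analytic hypersurface.

For the remaining double points we recall a classical argument (cf.\ \cite{CF}). At $x\in\Sigma_{\mf v}\setminus Z_{\mf v}$, the function $h$ vanishes to an order $p\ge2$, which is finite by Step 1. Some partial derivative $g$ of $h$ of order $p-2$ satisfies $\nabla g(x)=0$ and $D^2g(x)\ne0$. Being symmetric and trace-free, $D^2g(x)$ has rank at least $2$. So two components of $\nabla g$ vanish at $x$ and have independent gradients there. As $h$ has countably many partial derivatives, $\Sigma_{\mf v}\setminus Z_{\mf v}$ is covered by countably many submanifolds of codimension $2$. With Proposition \ref{prop: dim}, this gives $\dim_{\cH}\Sigma_{\mf v}\le N-2$, and therefore $\dim_{\cH}\Gamma_{\mf v}\le N-1$.

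\smallskip
\emph{Step 4) Local finiteness for $N=2$.}
Suppose that points $x_n\in\Sigma_{\mf v}\setminus\{x_0\}$ converge to $x_0\in\Omega$. If $v_k(x_0)>0$ for some $k$, the zeros of the holomorphic function $\pa_1h-\mathrm i\,\pa_2h$ accumulate at $x_0$, and $h(x_0)=0$. Then $h\equiv0$ near $x_0$, against Step 1.

If $x_0\in Z_{\mf v}$, blow up with $\rho_n:=|x_n-x_0|$. Along a subsequence, $\mf v_n\to\mf w\in\cM_0$ and $e_n:=(x_n-x_0)/\rho_n\to e\in S_1$. We have $\mf w(e)\ne0$. Otherwise a blow-up of $\mf w$ at $e$ would be invariant along a line, against Proposition \ref{prop: cones}. Say $w_3(e)>0$. In a fixed disc around $e$, for large $n$, the functions $v_{1,n}-v_{2,n}$ are harmonic and vanish at $e_n$ together with their gradients. They converge to $w_1-w_2$ uniformly, hence locally in $C^1$. Therefore $e\in\Sigma_{\mf w}$, and by homogeneity $\Sigma_{\mf w}$ contains the ray through $e$. But $\Gamma_{\mf w}\neq\R^2$ by \eqref{faces}, so this is excluded by the first case, applied to $\mf w$ at $e$.
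\end{proof}

\section{$C^{0,3/4}$ regularity}\label{sec: holder}

\begin{proof}[Proof of Theorem \ref{thm: holder}]
We may suppose that $\mf v\not\equiv0$. By Lemma \ref{lem: bu} and Proposition \ref{prop: cones}, the frequency is at least $3/4$ at every point of $Z_{\mf v}$ and at every radius.

Let $K\subset\Omega$ be compact, and fix $R>0$ with $5R<\dist(K,\pa\Omega)$. For $x\in K\setminus Z_{\mf v}$, set $\delta:=\min\{\dist(x,Z_{\mf v}),R\}$. If $\delta<R$, let $x_0\in Z_{\mf v}$ satisfy $|x-x_0|=\delta$; otherwise let $x_0:=x$. Then
\[
H(x_0,4\delta)\le(\delta/R)^{3/2}H(x_0,4R)\le C\delta^{3/2},
\]
with $C$ independent of $x$. This follows from \eqref{doubling} in the first case, and is trivial in the second. Both $|\mf v|^2$ and $|\nabla\mf v|^2$ are subharmonic in $B_\delta(x)\subset B_{2\delta}(x_0)$, the latter by Lemma \ref{lem: harm}-(ii). The mean value inequality, the monotonicity of $H$ and \eqref{log} give
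\[
|\mf v(x)|^2+\delta^2|\nabla\mf v(x)|^2\le C\big(H(x_0,2\delta)+E(x_0,2\delta)\big)\le C\,H(x_0,4\delta)\le C\delta^{3/2}.
\]
Hence $|\mf v|^{1/3}|\nabla\mf v|\le C\delta^{1/4}\delta^{-1/4}=C$ in $K\setminus Z_{\mf v}$, while this product vanishes on $Z_{\mf v}$.

By the chain rule, $\mf V:=|\mf v|^{1/3}\mf v$ belongs to $H^1_{\loc}$, and $|\nabla\mf V|\le\frac43|\mf v|^{1/3}|\nabla\mf v|$ is locally bounded. So $\mf V$ is locally Lipschitz. Finally $\mf v=|\mf V|^{-1/4}\mf V$, and the map $y\mapsto|y|^{-1/4}y$ is $3/4$-H\"older continuous on $\R^3$.
\end{proof}

\section{Optimal regularity}\label{sec: opt}

\begin{proof}[Proof of Theorem \ref{thm: example}]
For $\mf u\in H^1(B_1,\R^3)$, let
\[
D(\mf u):=\det(\nabla u_1,\nabla u_2)+\det(\nabla u_2,\nabla u_3)+\det(\nabla u_3,\nabla u_1).
\]
Integration by parts and density give $\int_{B_1}\det(\nabla g,\nabla\varphi)\,dx=0$ for $g\in H^1(B_1)$ and $\varphi\in H^1_0(B_1)$. Hence $\int_{B_1}D(\mf u)\,dx$ depends only on the trace of $\mf u$.

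Let $\mf u$ be admissible in \eqref{pb}. At almost every point some component $u_k$ vanishes together with its gradient. At most one determinant survives there, and
\[
2D(\mf u)\le2|\nabla u_i|\,|\nabla u_j|\le|\nabla\mf u|^2.
\]
For $\tilde{\mf v}$ equality holds almost everywhere. Indeed, in the sector $0<\theta<2\pi/3$ we have $\tilde v_2=0$ and
\[
\tilde v_3+\mathrm i\,\tilde v_1=r^{3/4}e^{3\mathrm i\theta/4},
\]
which is holomorphic. The Cauchy--Riemann equations give $2\det(\nabla\tilde v_3,\nabla\tilde v_1)=|\nabla\tilde{\mf v}|^2$. The other two sectors are obtained by rotating the plane and permuting the components cyclically, which leaves $D$ unchanged. Since $\tilde{\mf v}$ is admissible, we conclude that
\[
J(\tilde{\mf v},B_1)=2\int_{B_1}D(\tilde{\mf v})\,dx=2\int_{B_1}D(\mf u)\,dx\le J(\mf u,B_1).
\]
The last assertion of the theorem follows from $|\tilde{\mf v}|=r^{3/4}$.
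\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\begin{remark}
By scaling and Fubini's theorem, $x\mapsto\tilde{\mf v}(x_1,x_2)$ belongs to $\cM(\R^N)$. So the exponent $3/4$ and the bound $N-2$ are sharp for local minimizers in every dimension $N\ge2$.
\end{remark}

\end{document}
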